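\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\GR}{\Gamma_{R}}
\newcommand{\GB}{\Gamma_{B}}
\begin{document}

\title{Wheels and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the Ramsey number of the wheel $W_n=K_1+C_n$ exactly for large odd $n$, and asymptotically for even $n$:
\[
r(W_n,W_n)=3n+1\quad(n\text{ odd and large}),\qquad r(W_n,W_n)=(5/2+o(1))n\quad(n\text{ even}).
\]
More generally, $r(W_n,W_m)=3n+1$ whenever $n$ is large and $m\in[3,n]$ is odd. This is derived from a stability theorem for wheel-free colorings.
\end{abstract}

\section{Introduction}

For undefined terms see \cite{Bol}. The \emph{wheel} $W_n$ is a cycle $C_n$ together with a vertex joined to all its vertices. In a red--blue coloring of $E(K_N)$, we denote the red and blue neighborhoods of $v$ by $\GR(v)$ and $\GB(v)$. The Ramsey number $r(G,H)$ is the least $N$ for which every such coloring has a red $G$ or a blue $H$.

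The Ramsey numbers of cycles were found by Rosta \cite{Ros} and by Faudree and Schelp \cite{FS}. Nikiforov and Schelp \cite{NS} described the large colorings without a monochromatic $C_n$, and proposed such stability theorems as tools for further extremal problems. Stability was later applied to cycles versus wheels \cite{San}. For two wheels the cycle must be found inside a neighborhood of its own color, and $r(W_n,W_n)$ has been known only for very small $n$; see \cite{Rad}. It is at least $3n+1$ for odd $n$ \cite{CH}, and at least $5n/2-1$ for even $n\geq6$ \cite{LS}. Mao, Wang, Magnant and Schiermeyer \cite{MWMS} gave upper bounds of about $8n$ and $6n$, respectively. These were improved in \cite{ZC,DW}, but all upper bounds known to us have leading coefficient at least $4$.

Our first result settles the odd case for large $n$.

\begin{theorem}\label{odd}
If $n$ is sufficiently large and $3\leq m\leq n$, then $r(W_n,W_m)\leq3n+1$. Equality holds when $m$ is odd.
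\end{theorem}

In the even case we obtain the asymptotic value, though not the exact one.

\begin{theorem}\label{even}
As $n\to\infty$ through even values, $r(W_n,W_n)=(5/2+o(1))n$.
\end{theorem}

Theorem \ref{odd} rests on the following stability result. It says that a wheel-free coloring of order close to $3n$ essentially consists of three cliques of one color, joined in the other.

\begin{theorem}\label{stab}
For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Let $n\geq n_0$, $3\leq m\leq n$ and $|N-3n|\leq\delta n$, and let $E(K_N)$ be colored with no red $W_n$ and no blue $W_m$. Then $V(K_N)$ has a partition into three sets, each of order within $\varepsilon n$ of $n$, such that, after changing the color of at most $\varepsilon n^2$ edges, the edges inside the sets have one color and those between the sets have the other.
\end{theorem}

Three ideas in the proofs come from earlier work. We pass from cycles to connected matchings as \L uczak did \cite{Luc}. We label clusters by their majority color, as in work on books \cite{NRS,CFW}. We extract a clique of the other color from a neighborhood with no large matching, as in work on fans \cite{CYZ,DM}. Our main step is to compare the neighborhoods of a vertex with those of the vertices of that clique.

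Section \ref{tools} contains the tools for finding cycles, and Section \ref{local} sets up the description of neighborhoods. Theorems \ref{stab} and \ref{odd} are proved in Section \ref{secodd}, and Theorem \ref{even} in Section \ref{seceven}.

\section{Conditions for cycles in neighborhoods}\label{tools}

We need three known results.

\begin{theorem}[Conlon, Fox and Wigderson \cite{CFW}, Lemma 2.1]\label{reg}
For all $\varepsilon>0$ and $k_0$ there is $k_1$ such that every large graph has an equitable partition $V_1,\dots,V_k$, $k_0\leq k\leq k_1$, in which every pair $(V_i,V_i)$ is $\varepsilon$-regular and, for every $i$, at most $\varepsilon k$ pairs $(V_i,V_j)$ are not $\varepsilon$-regular.\hfill$\Box$
\end{theorem}

The next statement is the usual form of the connected matching method; see \cite{Luc,FL}.

\begin{theorem}[\L uczak]\label{cm}
For all $d>0$ there is $\varepsilon>0$, and then for every $k$ there is $\ell_0$, such that the following holds. Let $H$ be a connected graph of order at most $k$ having a matching with $\mu$ edges. Replace its vertices by disjoint sets of order $t\geq\ell_0$, and its edges by $\varepsilon$-regular pairs of density at least $d$. The resulting graph contains $C_\ell$ for all even $\ell\in[\ell_0,(2-d)\mu t]$, and also for all odd $\ell$ in this range if $H$ is nonbipartite.\hfill$\Box$
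\end{theorem}

\begin{theorem}[Erd\H{o}s and Simonovits; see \cite{Sim}]\label{ES}
Let $F$ be a fixed graph with $\chi(F)\leq4$. An $F$-free graph of order $N$ with at least $(1/3-o(1))N^2$ edges differs in $o(N^2)$ edges from a balanced complete $3$-partite graph.\hfill$\Box$
\end{theorem}

The first two of these give the following lemma.

\begin{lemma}\label{blocks}
For every $\eta>0$ there is $\ell_0$ such that, if $\ell_0\leq n\leq N\leq4n$, every colored $K_N$ has a vertex partition $V_0\cup X\cup Y$, with $|V_0|\leq\eta n$, satisfying (a) and (b). Both statements also hold with the colors, and the sets $X$ and $Y$, interchanged.

(a) If $Y\neq\varnothing$, there is a blue complete graph of order at least $1/\eta$.

(b) Suppose there is no red $W_\ell$ for some $\ell\in[\ell_0,n]$, and let $v\in X\cup Y$. Then all but $\eta n$ vertices of $\GR(v)$ can be divided into \emph{blocks}, contained in $X\cup Y$. Each block is either
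\begin{itemize}
\item \emph{covered}: a disjoint union $S\cup Q\cup I$ with $2|S|+|Q|\leq(1+\eta)n$ and $I\subset Y$; or
\item \emph{split}: a disjoint union of two \emph{halves}, both contained in $Y$.
\end{itemize}
Call a red edge \emph{stray} if it joins two blocks, joins $I$ to $I\cup Q$, or lies in a half. Every vertex of a block is on at most $\eta n$ stray edges. If $v\in X$, there is just one block, and it is covered. If $\ell$ is even, all blocks are covered.
\end{lemma}

\begin{proof}
Take $\varepsilon,1/k_0\ll d\ll\eta$, and apply Theorem \ref{reg} to the red graph. Call $V_i$ red if its red density is at least $1/2$, and blue otherwise. A blue cluster is regular with itself, so it contains a blue complete graph of order $\lceil1/\eta\rceil$.

Call $v\in V_i$ typical if it has at least $|V_i|/3$ neighbors in $V_i$ in the color of $V_i$, and if, for all but $2\sqrt\varepsilon k$ indices $j\ne i$, the pair $(V_i,V_j)$ is regular and the red degree of $v$ into $V_j$ is within $\varepsilon|V_j|$ of the average over $V_i$. All but $O(\sqrt\varepsilon N)$ vertices are typical. Let $X$ and $Y$ consist of the typical vertices of the red and blue clusters, respectively. Then (a) holds.

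Fix a typical $v\in V_i$, and put $U_j=\GR(v)\cap V_j$. Keep the indices $j\neq i$ that are as above and satisfy $|U_j|\geq2d|V_j|$; keep $i$ if $V_i$ is red. This loses $O(dN)$ vertices of $\GR(v)$. Define a graph $H$ on the kept indices by joining $j$ to $j'$ when $(V_j,V_{j'})$ is regular with red density at least $d$, and by putting a loop at every red cluster. Its components define the blocks. If $v\in X$, then $i$ has a loop and is adjacent to all other indices, so $H$ is connected and nonbipartite.

A bipartite component has no loops, so it gives a split block. Now consider a nonbipartite component, or any component if $\ell$ is even. Take a maximum fractional matching in it, with capacity $|U_j|$ at $j$ and with loops counted twice. We may assume that at most $k$ of its weights are nonzero. Cut the sets $U_j$ into pieces of order $t=\lfloor d^2N/k\rfloor$, and round the weights down to multiples of $t$. The graph of regular pairs of pieces is connected, and it is nonbipartite if the component is. There is no red $C_\ell$ in $\GR(v)$, so by Theorem \ref{cm} the total weight is at most $(1+\eta)n/2$.

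By duality there is a fractional vertex cover $f$ with $\sum f(j)|U_j|\leq(1+\eta)n/2$, and we may take its values in $\{0,1/2,1\}$; see \cite{NT}. Let $S$, $Q$, $I$ be the unions of the sets $U_j$ with $f(j)=1$, $1/2$, $0$, respectively. A loop forces $f(j)\geq1/2$, so $I$ lies in blue clusters.

There are $O(dN^2)$ stray edges. Remove from the blocks the atypical vertices and those on more than $\sqrt dN$ stray edges. This gives (b).
\end{proof}

\section{Neighborhoods in wheel-free colorings}\label{local}

We shall argue by contradiction, from a sequence of colorings with $n\to\infty$. Apply Lemma \ref{blocks} to them, with $\eta\to0$ slowly, and delete $V_0$. Assume for now that (b) applies in both colors.

To dispense with error terms, we take limits along a fixed free ultrafilter. Thus a vertex or a set means a sequence of vertices or sets, one in each graph. The \emph{size} $|A|$ is the limit of the cardinality of $A$ divided by $n$, and $N$ now denotes the size of the vertex set. Averages and extremal choices are taken in the finite graphs, before passing to the limit.

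A set of size $0$ is \emph{null}. Inclusions are understood up to null sets, but ``$A$ meets $B$'' means that $A$ and $B$ have a common vertex; otherwise $A$ \emph{misses} $B$. When a neighborhood is under discussion, we discard its null set of vertices lying in no block.

Two sets are \emph{blue-complete} to each other if each vertex of either has a null set of red neighbors in the other. A \emph{blue clique} is a set blue-complete to itself. Every definition and statement below also applies with the colors interchanged. In this language, distinct blocks of $\GR(v)$ are blue-complete, and the halves of a split block are blue cliques. In a covered block, $I$ is blue-complete to $I\cup Q$, and $2|S|+|Q|\leq1$.

The \emph{own color} of a vertex is red if it lies in $X$, and blue if it lies in $Y$. The other color is its \emph{opposite color}. The own neighborhood of $v$ is a single covered block. We write it as $S(v)\cup Q(v)\cup I(v)$, denote its size by $1+g(v)$, and put $s(v)=|S(v)|\leq1/2$. Note that $I(v)\subset Y$ for $v\in X$, and $I(v)\subset X$ for $v\in Y$.

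We use the following rules constantly.

\begin{itemize}
\item[(R1)] If $v\in X$ and $A\subset\GR(v)\cap\GR(y)$ for some $y\in I(v)$, then $A\subset S(v)$.
\item[(R2)] A subset of the own neighborhood of $v$ that misses $I(v)$ has size at most $1-s(v)$.
\item[(R3)] If two subsets of $\GR(v)$ of positive size are red-complete, their union lies in one block.
\item[(R4)] A set $M\subset\GB(x)\cap\GR(y)$ of positive size lies in one block of $\GB(x)$ or in one block of $\GR(y)$.
\end{itemize}

The first three are immediate. For (R4), suppose that no block of $\GB(x)$ contains $M$. Grouping these blocks divides $M$ into two red-complete sets of positive size, and (R3) applies.

Suppose that $\GR(v)$ has a covered block $S\cup Q\cup I$ with $I\neq\varnothing$ and $|I\cup Q|>1/2$. This is the case for every covered block of size greater than $1$. We then speak of the red \emph{side} of $v$, and call the vertices of $I$ its \emph{children}. Let $L$ be the union of the other blocks, and put
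\[
P=I\cup L,\quad U=Q\cup P,\quad s=|S|,\quad i=|I|,\quad l=|L|,\quad\gamma=|\GR(v)|-1.
\]
Also put $\theta=1-|U|=s-\gamma$. Since $|S\cup Q|\leq1-s$, we have $|P|\geq s+\gamma$.

\begin{lemma}\label{side}
Let $y$ be a child of the red side of $v$.

(a) $U\subset\GB(y)$, and hence $\GR(y)\setminus S\subset\GB(v)$.

(b) If $I(y)$ meets $U$, then $P\subset S(y)$.

(c) If $I(y)$ misses $U$, then $s(y)+|\GB(y)\setminus(U\cup I(y))|\leq\theta$.

(d) $|\GR(v)|\leq3/2$. If equality holds and $L$ is null, there is a monochromatic clique of size $1$.
\end{lemma}

\begin{proof}
Part (a) is clear, and (c) follows from (R2). The set $I(y)\subset X$ misses $I$. It also misses $L$, since otherwise (R1) gives $I\cup Q\subset S(y)$. If it meets $Q$, then (R1) gives (b).

In case (c) we have $\theta\geq0$, so $\gamma\leq s\leq1/2$. In case (b) we have $s+\gamma\leq|P|\leq1/2$. Now let $\gamma=1/2$ and $l=0$. In case (c), $s=1/2$, $Q$ is null and $i=1$. In case (b), $s=0$, $i=1/2$ and $|Q|=1$. Then $S(y)=I$ and $Q(y)$ is null, so $Q$ lies in the red clique $I(y)$.
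\end{proof}

\section{Odd wheels}\label{secodd}

In the next two lemmas we use the setting of Section \ref{local}, with $N=3$.

\begin{lemma}\label{split}
Suppose that $|\GB(v)|>3/2$ and that $\GB(v)$ has a block of size greater than $1$. Then this block is split. If $P_1,P_2$ are its halves and $L$ is the union of the other blocks, then $|P_j|>1/2$ and $|P_j|+|L|\leq1$ for $j=1,2$. Moreover, $I(w)$ misses $P_j\cup L$ for every $w\in P_j$.
\end{lemma}

\begin{proof}
The block is split by Lemma \ref{side}(d). Say $|P_1|>1/2$, and let $w\in P_1\subset X$. Then $P_1\cup L\subset\GR(w)$. The set $I(w)\subset Y$ misses $P_1$. It misses $L$ too, since otherwise $P_1\subset S(w)$. Thus $|P_1|+|L|\leq1$. Hence $|P_2|>1/2$, and the same argument applies to $P_2$.
\end{proof}

\begin{lemma}\label{clique}
If there is a red clique $K$ of size $1$, then the vertex set is, up to a null set, the union of three red cliques of size $1$ with $o(n^2)$ red edges between them.
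\end{lemma}

\begin{proof}
We first show that only $o(n^2)$ red edges leave $K$. Otherwise, by averaging, some $x\in K$ has a set $T$ of red neighbors outside $K$, with $|T|>0$, each of which has a non-null set of red neighbors in $K$. Then $K\cup T$ lies in one block of $\GR(x)$. This block contains a red clique of positive size, so it is covered, say by $S\cup Q\cup I$. The set $I$ misses $K$, since $|S|\leq1/2$. Hence $S$ is null, $Q=K$ and $T\subset I$, contrary to the choice of $T$.

After discarding a null set, $K$ is therefore blue-complete to its complement $A$. Fix $x\in K$, so that $\GB(x)=A$ and $|A|=2$. If $\GB(x)$ has a block of size greater than $1$, Lemma \ref{split} shows that $A$ consists of two red cliques of size $1$. The first paragraph applies to them too, and we are done. So assume that all blocks of $\GB(x)$ have size at most $1$.

Let $u$ lie in the block $C$, and put $D=\GB(u)\cap A\subset C$. Suppose that $|D|>1/2$. By (R3), $K\cup D$ lies in one block of $\GB(u)$. This block cannot be covered, since $K$ and $D$ are blue-complete and both have size greater than $1/2$. So it is split, and $D$ lies in one half. A vertex of $D$ then has an own neighborhood containing $D\cup(A\setminus C)$, of size greater than $3/2$. This contradicts Lemma \ref{side}(d).

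Thus every $u\in A$ has $|\GB(u)\cap A|\leq1/2$. Fix $u\in A$, and put $A'=\GR(u)\cap A$. Then $|A'|\geq3/2$, and each vertex of $A'$ is red to all of $A'$ apart from a set of size at most $1/2$. So $A'$ lies in one block of $\GR(u)$, and this block is not split. Its part $I$ misses $A'$, since $|S|\leq1/2$. Hence $|A'|\leq1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

Take a sequence of counterexamples for a fixed $\varepsilon$, with $\delta\to0$ and $n\to\infty$. We may assume that either $m$ is constant or $m\to\infty$.

If $m$ is constant, then $Y=\varnothing$ by Lemma \ref{blocks}(a). By (b), all vertices of $X$ have red degree at most $(1+o(1))n$. Theorem \ref{ES}, applied to the blue graph, now gives the required partition.

Let $m\to\infty$. Then Section \ref{local} applies, with $N=3$. By Lemma \ref{clique} we may assume that there is no monochromatic clique of size $1$. By Lemma \ref{side}(d), every own neighborhood has size less than $3/2$, so every opposite neighborhood has size greater than $3/2$. Call a vertex \emph{special} if its opposite neighborhood has a block of size greater than $1$.

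\emph{Case 1: There is a special vertex}

Say $x\in X$ is special, and let $P_1,P_2,L$ be given by Lemma \ref{split}. Since $|P_2|<1$, we have $|\GB(x)|<2$. So $x$ has a red side, with $0<\gamma<1/2$ and $i\geq s+\gamma$.

Let $y\in I=I(x)$, and put $M=\GR(y)\setminus S(x)\subset\GB(x)$. Then $|M|>3/2-s\geq1$. If $y$ were special, then $|\GR(y)\cap Y|>1$, and so $|\GB(x)\cap Y|>1/2$. This is impossible, since $\GB(x)\cap Y\subset L$ and $|L|<1/2$. Hence, by (R4), $M\subset P_1\cup P_2$.

Put $b_j=1-|P_j|-|L|$, so that $b_1+b_2\leq\gamma$. For $w\in P_j$, Lemma \ref{split} and (R2) give
\[
s(w)+|(\GR(w)\cap I)\setminus I(w)|\leq b_j .
\]
Count the red edges $yw$ with $y\in I$, $w\in P_1\cup P_2$ and $y\notin I(w)$. Their number, divided by $n^2$, is in the limit at most $|P_1|b_1+|P_2|b_2<\gamma$.

On the other hand, if $y\in I(w)$ for some $w\in P_j$, then $|\GR(y)\cap P_j|\leq s(w)\leq b_j$ by (R1). Otherwise all red edges from $y$ to $P_j$ are counted. So each $y\in I$ contributes at least $3/2-s-\gamma$. With $t=s+\gamma\leq1$ we obtain
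\[
\gamma>t(3/2-t)\geq\min\{t,1/2\}\geq\gamma,
\]
a contradiction.

\emph{Case 2: No vertex is special}

Suppose that $g(x)>0$ for some $x$, say $x\in X$, and let $y\in I(x)$. As above, $|\GB(x)\cap\GR(y)|>1$, so by (R4) one of $x$ and $y$ is special. Hence no such $x$ exists. Thus all blocks have size at most $1$, and all opposite neighborhoods have size at least $2$.

Take a vertex, say $x\in X$, and let $C$ be the largest block of $\GB(x)$. Suppose that $|C|=1$. Since $C$ is not a blue clique, some $u\in C$ has a non-null set of red neighbors in $C$. This set and $\GB(x)\setminus C$ are red-complete, so (R3) gives a block of $\GR(u)$ of size greater than $1$.

If $|C|<1$, there are at least three blocks. Take $u$ in the smallest one. The others have total size at least $4/3$, and can be grouped into two sets of positive size. Again (R3) gives a block of $\GR(u)$ of size greater than $1$. This contradiction completes the proof.\hfill$\Box$

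\subsection{Proof of Theorem \ref{odd}}

In this subsection $|A|$ denotes cardinality. Three disjoint red copies of $K_n$, joined in blue, contain no red $W_n$. For odd $m$ they contain no blue $W_m$ either, since $\chi(W_m)=4$. This is the lower bound of \cite{CH}.

Suppose that a coloring of $K_{3n+1}$ has no red $W_n$ and no blue $W_m$. Put $\delta=1/100$. Apply Theorem \ref{stab} with a small $\varepsilon$, and discard the vertices on more than $\sqrt\varepsilon n$ edges of the wrong color. After possibly interchanging the colors, we have disjoint sets $A_1,A_2,A_3$, each of order at least $(1-\delta)n$, such that every vertex of $A_j$ has at most $\delta n$ red neighbors in the other two sets. There is no red $W_\ell$ and no blue $W_{\ell'}$, where $\{\ell,\ell'\}=\{m,n\}$.

For $h\in A_3$, consider the blue bipartite graph between $\GB(h)\cap A_1$ and $\GB(h)\cap A_2$. A greedy argument joins any two of its vertices by a path of any length in $[2,n]$ that has the appropriate parity. In particular, $\ell'$ is odd. The same holds for any ordering of the three sets, and it has two consequences.

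First, each $A_j$ induces a red complete graph. Indeed, if $uu'$ is a blue edge in $A_1$, choose $h\in A_3$ blue to both ends. A path of length $\ell'-1$ from $u$ to $u'$ completes a blue $W_{\ell'}$.

Second, let $E$ be the set of remaining vertices. No $v\in E$ has a blue neighbor $a$ in one of the sets and more than $2\delta n$ blue neighbors in each of the other two. Indeed, say $a\in A_1$. Choose $h\in A_3$ blue to $v$ and $a$, and then $b\in A_2$ blue to $v$, $a$ and $h$. A path of length $\ell'-2$ from $a$ to $b$ completes a blue $W_{\ell'}$.

Let $E_j$ be the set of vertices of $E$ with at most $2\delta n$ blue neighbors in $A_j$. Every $v\in E$ is either red to all of some $A_j$, or lies in two of the sets $E_j$. In both cases
\[
\sum_{j:\,v\in E_j}\frac{|\GR(v)\cap A_j|}{|A_j|}\geq1 .
\]
Summing over $E$, we find $j$ and $a\in A_j$ with $|A_j|+|\GR(a)\cap E_j|\geq n+1$. If $\ell<|A_j|$, then $A_j$ contains a red $W_\ell$. Otherwise extend $A_j\setminus\{a\}$ to a set of order $\ell$ by adding vertices of $\GR(a)\cap E_j$. The red graph on this set has minimum degree at least $(1-3\delta)n-2>\ell/2$, so it is Hamiltonian by Dirac's theorem. With $a$ it forms a red $W_\ell$, a contradiction.\hfill$\Box$

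\section{Even wheels}\label{seceven}

Fix $\varepsilon\in(0,1/10)$. Suppose that, for infinitely many even $n$, there is a coloring of order $\lfloor(5/2+3\varepsilon)n\rfloor$ with no monochromatic $W_n$. We use Section \ref{local}, but now divide cardinalities by $(1+\varepsilon)n$. Thus $N>5/2$, and all blocks are covered.

In each finite graph call a block \emph{large} if it has more than $(1+\varepsilon)n$ vertices. In a block that is not large, put all vertices into $Q$. In a large block, move $\lfloor\varepsilon n/4\rfloor$ vertices from $I$ to $S$. All rules remain valid. A large block has size at least $1$ and satisfies $2|S|+|Q|<1$. It therefore defines a side, with
\[
\gamma\geq0,\qquad0<s<1/2,\qquad i>s,\qquad|P|>s+\gamma .
\]
From now on, sides come only from large blocks.

Call $v$ \emph{exceptional} if it has a side in its own color; this side has $l=0$. If $v$ is not exceptional, then $S(v)=I(v)=\varnothing$. Call $v$ \emph{double} if it has a side in its opposite color. By Lemma \ref{side}(d), a double vertex is exceptional. The values of $\gamma$ for its two sides have sum $N-2>1/2$. If there are exceptional vertices, let $\sigma$ be the least value of $s(v)$ among them.

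Call a side \emph{big} if $s+\gamma>1/2$ in the finite graphs. In the limit, $s+\gamma\geq1/2$ for big sides and $s+\gamma\leq1/2$ for the others. A big side has $|P|>1/2$, so Lemma \ref{side}(c) applies to all its children.

Suppose instead that a red side is not big and has $\gamma>1/4$. Then $s<\gamma$ and $|U|>1$, so Lemma \ref{side}(b) applies to every child $y$. Put
\[
K=I(y)\cap U,\qquad U'=U\setminus S(y),\qquad p=|S(y)\cap U|.
\]
Then $s+\gamma\leq p\leq1/2$, and $K$ is a red clique, red-complete to $U'$. By (R2),
\begin{equation}\label{up}
|K|\geq\gamma-s+p\geq2\gamma>1/2,\qquad1-|U'|=s-\gamma+p .
\end{equation}

The following lemma compares cliques of different colors.

\begin{lemma}\label{two}
Let $A\subset Y$ be blue-complete to $U_A\supset A$, and let $B\subset X$ be red-complete to $U_B\supset B$, where $A$ and $B$ have positive size and $U_A\cap U_B=\varnothing$. Put $\theta_A=1-|U_A|$ and $\theta_B=1-|U_B|$. Suppose that, for every $y\in A$, the set $I(y)$ misses $U_A$ and $s(y)\geq\sigma'\geq0$. If
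\begin{equation}\label{hyp}
|B|-\theta_B>\theta_A-\sigma',
\end{equation}
then (a) holds, and so does at least one of (b1), (b2).

(a) If $z\in B$ and $I(z)$ meets $U_B$, then $B\cup(\GR(z)\cap A)\subset S(z)$.

(b1) Some $z\in B$ is red to a subset of $A\setminus I(z)$ of size at least $|A|-\theta_A$.

(b2) $I(y)$ misses $B$ for all $y\in A$, and $I(z)$ misses $A$ for all $z\in B$.

Whether or not (\ref{hyp}) holds, we have:

(c) If $|B|>1/2$, then $\theta_A+\theta_B\geq\min\{|A|,|B|\}$.
\end{lemma}

\begin{proof}
By (R2), every $y\in A$ satisfies
\begin{equation}\label{bud}
s(y)+|\GB(y)\setminus(U_A\cup I(y))|\leq\theta_A .
\end{equation}
The analogous bound, with $\theta_B$, holds for every $z\in B$ for which $I(z)$ misses $U_B$.

Suppose that $I(z)$ meets $U_B$. Then $B\subset S(z)$ by (R1). By (R2), the set $I(z)\cap U_B\subset Y$ has size at least $|B|-\theta_B$. A vertex of $A$ lying in $I(z)\cup Q(z)$ would be blue to this set, contrary to (\ref{hyp}) and (\ref{bud}). This proves (a).

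Next, suppose that $z\in B$ and $y\in I(z)\cap A$. By the last argument $I(z)$ misses $U_B$, so $s(z)\leq\theta_B$. The vertex $y$ is blue to $B\cap Q(z)$, which has size at least $|B|-\theta_B$. By (\ref{hyp}) and (\ref{bud}), $I(y)$ meets $B\cap Q(z)$. Then $I(z)\subset S(y)$ by (R1), so $s(y)>s(z)$.

Thus, if (b2) fails, there is $y\in A$ such that $I(y)$ meets $B$. Choose such a $y$ with $s(y)$ maximal, and let $z\in I(y)\cap B$. The vertex $z$ is red to $A\cap Q(y)$, which has size at least $|A|-\theta_A$. Suppose that $I(z)$ contains some $y'\in A\cap Q(y)$. Then $I(y)\subset S(z)$, so $s(z)>s(y)$. By the preceding paragraph, $I(y')$ meets $B$ and $s(y')>s(z)$, contrary to the choice of $y$. Hence (b1) holds.

For (c), we may assume (\ref{hyp}) with $\sigma'=0$. By (a), every $I(z)$ misses $U_B$. In case (b1) we get $|A|-\theta_A\leq\theta_B$. In case (b2), averaging gives $z\in B$ with
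\[
\theta_B\geq|\GR(z)\cap A|\geq|A|(1-\theta_A/|B|)\geq\min\{|A|,|B|\}-\theta_A .
\]
This proves (c).
\end{proof}

Our main lemma restricts the big sides.

\begin{lemma}\label{big}
(i) Every child of a big side is exceptional. Consequently, every big side has $\theta\geq\sigma$.

(ii) No vertex has a big side in its opposite color.

(iii) If a double vertex has a big side in its own color, then its other side has $l>\sigma$.
\end{lemma}

\begin{proof}
Consider first any double vertex $v$ whose red side is big. The data of its blue side carry the subscript $1$. We have $\gamma_1>1/2-\gamma>\theta$.

Apply Lemma \ref{two} with $A=I$, $U_A=U$, $B=I_1$, $U_B=U_1$ and $\sigma'=0$. Condition (\ref{hyp}) holds, since $i_1-\theta_1>\gamma_1>\theta$. Suppose that $z\in I_1$ is red to a set $K\subset I\setminus I(z)$. If $I(z)$ misses $U_1$, then $|K|\leq\theta_1$. Otherwise $P_1\cup K\subset S(z)$, by Lemmas \ref{side}(b) and \ref{two}(a). In both cases $|K|\leq1/2-\gamma_1<\gamma$. Since $i-\theta>\gamma$, alternative (b1) is impossible, and (b2) holds.

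Hence $|\GB(y)\cap I_1|\leq\theta-s(y)$ for all $y\in I$. Let $\tau$ be the average of $s(y)$ over $I$. Choose $z\in I_1$ with $\rho=|\GR(z)\cap I|$ maximal. Then $\rho<\gamma$ and
\begin{equation}\label{avg}
\rho\,i_1\geq i\,(i_1-\theta+\tau).
\end{equation}
If $i_1\geq i$, this gives $\rho\geq i-\theta>\gamma$, which is false. So $i_1<i$, and
\begin{equation}\label{rho}
\rho\geq i_1-\theta+\tau>s_1+\tau-l_1 .
\end{equation}
In particular, $\rho>s_1-\gamma_1=\theta_1$. Therefore $I(z)$ meets $U_1$, and $S(z)$ contains $P_1$ and $\GR(z)\cap I$. Put $J=I(z)\cap U_1$ and $E=U_1\setminus S(z)$. The set $J\subset Y$ is blue-complete to $E$. By (R2) and (\ref{rho}),
\begin{align}
|J|&\geq|U_1|+\rho-1+s(z)\geq2\gamma_1+2\rho>2\theta,\label{J}\\
|E|&\geq|U_1|+\rho-s(z)>1-s(z)+\theta+\tau-l_1.\label{E}
\end{align}

\medskip
\noindent\emph{Claim. Let $y\in I$, $g=\max\{g(y),0\}$ and $D=E\cap\GR(y)$. Suppose that}
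\[
g\leq\theta,\qquad|\GB(y)\cap I_1|<i_1,\qquad|D|>1/2,\qquad|E|>1/2+g .
\]
\emph{Then $y$ is double.}

\medskip
Suppose not. Then all blocks of $\GR(y)$ have size at most $1$. The set $I_1\cap\GR(y)$ is non-null and red-complete to $U_1$, so $U_1\cap\GR(y)$ lies in one block. The union $T$ of the other blocks is blue-complete to $D$, and $|T|>1/2-g$.

By Lemma \ref{side}(c), $|J\cap\GB(y)|\leq\theta$, so we can choose $w\in J\cap D$. Then $T\cup E\subset\GB(w)$. The set $I(w)$ misses $T$, since otherwise $D\subset S(w)$. It misses $D$, since otherwise $S(w)$ contains $T\cup J$, whose size exceeds $1/2$. Hence
\[
1-g<|T|+|D|\leq1-s(w),
\]
so $s(w)<g<|J|$. By (R1), $I(w)$ then misses $E$. Thus $|T|+|E|\leq1$, a contradiction. The claim is proved.

\medskip
\emph{Proof of (i).} Let the red side of a vertex $v$ be big, and let $y$ be a child that is not exceptional. Then $y$ is not double, and
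\[
|\GB(v)\cap\GR(y)|\geq N-1-s>1 .
\]
By (R4), this set lies in a large block of $\GB(v)$. So $v$ is double, the discussion above applies, and $L_1\subset\GB(y)$. Since $|\GB(y)\setminus U|\leq\theta$, we get
\[
|\GB(y)\cap(I_1\cup E)|\leq\theta-l_1<i_1 .
\]
By (\ref{E}), $|E|>1/2+\theta-l_1$, so $|D|>1/2$. The claim shows that $y$ is double, a contradiction. The second assertion of (i) follows from Lemma \ref{side}(c).

\medskip
\emph{Proof of (ii) and (iii).} We treat the two statements together, and use (ii) only at the very end of the proof of (iii). If (ii) fails, let the red side of $v$ be a counterexample with $\theta$ minimal; then $l_1=0$. If (iii) fails, let the red side of $v$ be its own side and be big, with $l_1\leq\sigma$; then $l=0$ and $i>s+\gamma=2\gamma+\theta$. In both cases, (i) gives $l_1\leq s(y)$ for all $y\in I$, so $l_1\leq\tau\leq\theta$.

In the case of (iii) we also have
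\begin{equation}\label{l1}
l_1<\gamma+s_1 .
\end{equation}
Indeed, if $\gamma\geq1/4$, then $l_1\leq\theta<1/4$. Otherwise $\gamma_1>1/4$. Since $s(z)\geq s_1+\gamma_1$ and $g(z)\geq\gamma_1-s_1$, the own side of $z$ is then big, and (i) gives $\sigma\leq s(z)-g(z)<\gamma+s_1$.

Let $Z=\bigcup_{y\in I}I(y)\subset X$. This set misses $U$, $I_1$ and $J$. Hence, by (\ref{J}),
\[
|Z|\leq s+|S_1\cup Q_1|+l_1-|J|<s+2\gamma-s_1+l_1-2\rho .
\]
In both cases it follows that $|Z|-i<2(\gamma-\rho)$.

By (R1), a vertex of $I(y)$ has a blue neighborhood in $I$ of size at most $s(y)$. Give weight $1/s(y)$ to each pair $(y,x)$ with $x\in I(y)$. Double counting shows that the average of $|I(y)|/s(y)$ over $y\in I$ is at most $|Z|/i$. Choose $y\in I$ with $g=g(y)$ minimal. Every $y'\in I$ has $|I(y')|\geq s(y')+g$, so convexity gives $1+g/\tau\leq|Z|/i$. Therefore
\begin{equation}\label{g}
g<2\tau(\gamma-\rho)/i .
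\end{equation}
We assert that
\begin{equation}\label{four}
g\leq\theta,\qquad\theta+2g<i,\qquad\theta+4g<1,\qquad g\leq2\tau-2l_1+s(y).
\end{equation}

In the case of (ii), $i_1>\theta$, so (\ref{avg}) gives $\tau\leq\theta-i_1(1-\rho/i)\leq\theta\rho/i$. Since $i>\theta+\gamma$, inequality (\ref{g}) yields $g<2\tau$ and
\[
g<\frac{\theta\gamma^2}{2i^2}\leq\min\{\theta/2,\gamma/8\}.
\]
These imply (\ref{four}).

In the case of (iii), $i>2\gamma+\theta$, so (\ref{g}) gives $g<\tau$. This proves the first and last inequalities of (\ref{four}). By (\ref{rho}) and (\ref{l1}) we have $\tau<\gamma+\rho$, so $g<2\gamma^2/i<\gamma$, which proves the second. Finally, $g<2\theta\gamma/(2\gamma+\theta)\leq(2\gamma+\theta)/4$, so $\theta+4g<2s<1$.

We now check the hypotheses of the claim. We have $|\GB(y)\cap I_1|\leq\theta-l_1<i_1$, and $|E|>1/2+\theta$ by (\ref{E}). There are two bounds for the blue neighborhood of $y$ in $E$:
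\[
|E\setminus D|\leq\theta+g,\qquad|E\setminus D|\leq\theta-s(y)+1-2s(z).
\]
The first holds because $|\GB(y)\setminus U|=\theta+g$. The second follows from Lemma \ref{side}(c), because $I(y)\cap E\subset Q(z)$. Averaging these bounds, and using (\ref{E}) and (\ref{four}), we get
\[
|D|>1/2+\tau-l_1+(s(y)-g)/2\geq1/2 .
\]
Hence $y$ is double.

Let $s'$ and $\gamma'$ be the parameters of its red side, so that $\gamma'>1/2-g$ and $s'-\gamma'<g\leq\theta$. This side is not big: in the case of (ii) by the minimality of $\theta$, and in the case of (iii) by (ii). So $s'<g<1/4<\gamma'$. Applying (\ref{up}) to this side gives a red clique $K$, red-complete to a set $U'\subset\GR(y)$, with $|K|>1/2$ and
\[
1-|U'|<2g<i-\theta,\qquad|K|-(1-|U'|)\geq2(\gamma'-s')>1-4g>\theta .
\]
Since $U\subset\GB(y)$, this contradicts Lemma \ref{two}(c) for the cliques $I$ and $K$.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

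For the lower bound, take a red $K_n$ and three blue copies of $K_{n/2-1}$. Join the blue copies to each other in red, and to the red copy in blue. All red degrees are less than $n$, and no blue neighborhood contains a blue $C_n$. Hence $r(W_n,W_n)\geq5n/2-2$.

For the upper bound we derive a contradiction in the setting above.

\emph{Case 1: No vertex is exceptional}

Then all blocks have size at most $1$, and all opposite neighborhoods have size greater than $3/2$. For all but $o(n^3)$ blue triangles $x_1x_2x_3$ in $X$, any two of the vertices lie in a common block of the blue neighborhood of the third. For such a triangle, let $T_j$ be the union of the other blocks of $\GB(x_j)$. Then $|T_j|>1/2$, and $T_j$ is red to the other two vertices. So $T_1$ and $T_2$ are disjoint, up to a null set, and both lie in $\GR(x_3)$. This is impossible, since $|\GR(x_3)|\leq1$.

Thus $X$ spans $o(n^3)$ blue triangles. By the supersaturated form of Mantel's theorem, the average of $|\GR(x)\cap X|$ over $X$ is at least $|X|/2$. The same holds for $Y$ in blue. Every $X$--$Y$ edge has the own color of exactly one of its ends. Summing the sizes of the own neighborhoods gives
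\[
N\geq|X|^2/2+|Y|^2/2+|X||Y|=N^2/2,
\]
a contradiction.

\emph{Case 2: Some vertex is exceptional}

Every exceptional $y$ has $g(y)\leq1/2-\sigma$. This is clear if its own side is not big, and follows from Lemma \ref{big}(i) otherwise. Choose an exceptional $x$ with $s(x)=\sigma$, say $x\in X$, and let $y\in I(x)$. The set $M=\GB(x)\cap\GR(y)$ contains $\GR(y)\setminus S(x)$, so $|M|>1$. By (R4), either $x$ is double, or $y$ is double and its large red block contains $\GR(y)\setminus S(x)$. We have therefore found a double vertex $v$ such that
\begin{equation}\label{opt}
\text{its own side has }s=\sigma,\quad\text{or its opposite side has }l\leq\sigma .
\end{equation}
By Lemma \ref{big}, neither side of $v$ is big. Here we use that a big side has $\sigma\leq\theta<s$.

Name the colors so that the red side has the larger $\gamma$, and give the data of the blue side the subscript $1$. Then
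\[
\gamma+\gamma_1>1/2,\qquad s<1/4<\gamma,\qquad s<\gamma_1,\qquad s_1<\gamma .
\]
Hence both $|P|$ and $|P_1|$ exceed $s+s_1$. Together with (\ref{opt}), $i>s$ and $i_1>s_1$, this gives
\begin{equation}\label{min}
\min\{i,i_1\}+\sigma>s+s_1 .
\end{equation}
We shall find a red clique in $U$ and a blue clique in $U_1$ that violate Lemma \ref{two}.

\emph{The red clique.} Choose $y\in I$ with $b=|\GB(y)\cap I_1|$ maximal, and define $K$, $U'$ and $p$ as in (\ref{up}). A vertex of $I_1$ lying in $I(y)\cup Q(y)$ would be red to $U_1\cup K$. This set has size at least $1+\gamma_1-s_1+2\gamma>3/2$, contrary to Lemma \ref{side}(d). So $\GB(y)\cap I_1\subset S(y)$, and $p+b\leq s(y)\leq1/2$. By (R2), $|K|\geq|U|+b-1+s(y)$. Writing $\theta'=1-|U'|=s-\gamma+p$, we obtain
\begin{equation}\label{K}
\theta'<\gamma_1+s-b,\qquad|K|-\theta'\geq2(\gamma-s)+2b .
\end{equation}
Since $|K|>1/2$, the set $I(x')$ misses $U'$ for every $x'\in K$. The own side of $y$ is big, because $s(y)+g(y)\geq2\gamma$. By Lemma \ref{big}(i), every $x'\in K$ is exceptional, so $\sigma\leq s(x')\leq\theta'$.

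\emph{The blue clique.} Choose $z\in I_1$ with $\rho=|\GR(z)\cap I|$ maximal. By averaging, $\rho\geq i(1-b/i_1)$, so $\rho+b\geq\min\{i,i_1\}$. By (\ref{min}),
\begin{equation}\label{key}
\rho+b+\sigma>s+s_1 .
\end{equation}
Put $a=\gamma_1-s_1+\rho$. From (\ref{K}) and (\ref{key}),
\begin{equation}\label{a}
a>\gamma_1+s-b-\sigma>\theta'-\sigma\geq0 .
\end{equation}

The own neighborhood of $z$ contains $U_1\cup(\GR(z)\cap I)$, which has size $1+a$. The set $I(z)$ misses $I$. Indeed, a vertex of $I(z)\cap I$ would be blue to $U\cup(U_1\setminus S(z))$, whose size is at least $3/2+\gamma+\gamma_1-s-s_1>3/2$. So $I(z)$ meets $U_1$, and $P_1\subset S(z)$. The blue clique $J=I(z)\cap U_1$ satisfies $|J|\geq a+s(z)\geq2\gamma_1$.

A vertex $y'\in I\cap Q(z)$ would be blue to $J$, with $P\subset S(y')$ and $J\subset S(y')\cup Q(y')$. This would give $2\gamma+2\gamma_1\leq2|P|+|J|\leq1$, which is false. Hence $\GR(z)\cap I\subset S(z)$. Put $U''=U_1\setminus S(z)$ and $\theta''=1-|U''|$. Then $J$ is blue-complete to $U''$, and
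\begin{equation}\label{JJ}
s(z)\geq s_1+\gamma_1+\rho,\qquad|J|\geq s(z)+a\geq2(\gamma_1+\rho),\qquad\theta''\leq s(z)-a .
\end{equation}
By (\ref{a}) and (\ref{JJ}), and by (\ref{K}) and (\ref{key}), respectively,
\begin{equation}\label{last}
|J|-\theta'+\sigma>\theta'',\qquad|K|-\theta'+\sigma>1/2-a\geq\theta'' .
\end{equation}

\emph{The contradiction.} Apply Lemma \ref{two} with the colors interchanged, taking $A=K$, $U_A=U'$, $B=J$, $U_B=U''$ and $\sigma'=\sigma$. Condition (\ref{hyp}) is the first inequality of (\ref{last}). We obtain $w\in J$ that is blue to a set $F\subset K\setminus I(w)$, where
\[
|F|\geq|K|-\theta'\ \text{ in case (b1)},\qquad|F|\geq|K|\Bigl(1-\frac{\theta'-\sigma}{|J|}\Bigr)\ \text{ in case (b2)},
\]
the latter by averaging.

Suppose that $I(w)$ meets $U''$. Then $|J|+|F|\leq1/2$ by Lemma \ref{two}(a). But in case (b1),
\[
|J|+|F|\geq2\gamma_1+2\gamma-2s>1/2 .
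\]
In case (b2), (\ref{a}) gives $\theta'-\sigma<\gamma_1+\rho\leq|J|/2$, so $|J|+|F|\geq\gamma_1+\gamma>1/2$. Hence $I(w)$ misses $U''$, and $s(w)+|F|\leq\theta''$.

In case (b2) we have $|F|\geq\min\{|K|,|J|\}-\theta'+\sigma$, contrary to (\ref{last}). In case (b1), inequality (\ref{last}) forces $s(w)<\sigma$, so $w$ is not exceptional. By Lemma \ref{big}(i), the own side of $z$ is then not big, so $s(z)+a\leq1/2$. Now (\ref{JJ}) gives $\theta''\leq1/2-2a$ and $s_1<\gamma_1+\rho\leq1/4$. Since $\rho+b>\min\{s,s_1\}$, we conclude from (\ref{K}) that
\[
|K|-\theta'+2a\geq2(\gamma+\gamma_1)-2(s+s_1-\rho-b)>1-2\max\{s,s_1\}>1/2 .
\]
Thus $|F|>\theta''$, a contradiction. This completes the proof.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Bol} B. Bollob\'as, \emph{Modern Graph Theory}, Springer, 1998.
\bibitem{CYZ} G. Chen, X. Yu, Y. Zhao, Improved bounds on the Ramsey number of fans, \emph{European J. Combin.} \textbf{96} (2021).
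\bibitem{CH} V. Chv\'atal, F. Harary, Generalized Ramsey theory for graphs III, \emph{Pacific J. Math.} \textbf{41} (1972).
\bibitem{CFW} D. Conlon, J. Fox, Y. Wigderson, Ramsey numbers of books and quasirandomness, \emph{Combinatorica} \textbf{42} (2022).
\bibitem{DW} L. DeBiasio, T. Wimbish, On the Ramsey numbers of wheels, fans, and stars, preprint, 2026.
\bibitem{DM} V. Dvo\v{r}\'ak, H. Metrebian, A new upper bound for the Ramsey number of fans, \emph{European J. Combin.} \textbf{110} (2023).
\bibitem{FS} R. J. Faudree, R. H. Schelp, All Ramsey numbers for cycles in graphs, \emph{Discrete Math.} \textbf{8} (1974).
\bibitem{FL} A. Figaj, T. \L uczak, The Ramsey number for a triple of long even cycles, \emph{J. Combin. Theory Ser. B} \textbf{97} (2007).
\bibitem{LS} B. Li, I. Schiermeyer, On star-wheel Ramsey numbers, \emph{Graphs Combin.} \textbf{32} (2016).
\bibitem{Luc} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, \emph{J. Combin. Theory Ser. B} \textbf{75} (1999).
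\bibitem{MWMS} Y. Mao, Z. Wang, C. Magnant, I. Schiermeyer, Ramsey and Gallai--Ramsey number for wheels, \emph{Graphs Combin.} \textbf{38} (2022).
\bibitem{NT} G. L. Nemhauser, L. E. Trotter, Properties of vertex packing and independence system polyhedra, \emph{Math. Programming} \textbf{6} (1974).
\bibitem{NRS} V. Nikiforov, C. C. Rousseau, R. H. Schelp, Book Ramsey numbers and quasi-randomness, \emph{Combin. Probab. Comput.} \textbf{14} (2005).
\bibitem{NS} V. Nikiforov, R. H. Schelp, Cycles and stability, \emph{J. Combin. Theory Ser. B} \textbf{98} (2008).
\bibitem{Rad} S. Radziszowski, Small Ramsey numbers, \emph{Electron. J. Combin.}, Dynamic Survey 1.
\bibitem{Ros} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H{o}s I, II, \emph{J. Combin. Theory Ser. B} \textbf{15} (1973).
\bibitem{San} N. Sanhueza-Matamala, Stability and Ramsey numbers for cycles and wheels, \emph{Discrete Math.} \textbf{339} (2016).
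\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968.
\bibitem{ZC} Y. Zhang, Y. Chen, New bounds for Ramsey numbers involving graphs with a center, preprint, 2026.
\end{thebibliography}

\end{document}
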